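\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{coro}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\newcommand{\uu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\LL}{\mathcal L}
\newcommand{\CC}{\mathcal C}
\newcommand{\PP}{\mathcal P}

\begin{document}
\title{Infinite words with sublinear defect}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{defect, rich words, palindromic complexity, factor complexity, Rauzy graph}
\subjclass[2020]{68R15}

\begin{abstract}
Balkov\'a, Pelantov\'a, and Starosta proved that a uniformly recurrent word has finite defect exactly when its palindromic and factor complexities satisfy $\PP(n)+\PP(n+1)=\CC(n+1)-\CC(n)+2$ for all large $n$. We extend their theorem to words for which the equality is known only along a sequence $s_1<s_2<\cdots$. If $s_{j+1}/s_j\to1$, then every factor of length $n$ contains $n-o(n)$ distinct palindromes. If $s_{j+1}-s_j$ is bounded, then the equality holds for all $n$ outside a set of upper Banach density zero. Neither condition on the sequence can be weakened, and finite defect is forced only by sequences containing all large integers.
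\end{abstract}
\maketitle

\section{Introduction}

Droubay, Justin, and Pirillo \cite{DJP} noticed that a finite word $w$ has no more than $|w|+1$ palindromic factors. The number of palindromes missing from this maximum is the defect $D(w)$ of Brlek et al.\ \cite{BHNR}, and words without defect are called rich. For an infinite word $\uu$ with language closed under reversal, the defect is governed by the quantity
$$T(n)=\CC(n+1)-\CC(n)+2-\PP(n)-\PP(n+1),$$
where $\CC$ and $\PP$ are the factor and palindromic complexities. Bal\'a\v zi, Mas\'akov\'a, and Pelantov\'a \cite{BMP} showed that $T(n)\ge0$, and Bucci et al.\ \cite{BDGZ} that $\uu$ is rich precisely when $T$ vanishes identically. By the main theorem of Balkov\'a, Pelantov\'a, and Starosta \cite{BPS}, a uniformly recurrent word has finite defect precisely when $T(n)=0$ for all large $n$. The same authors later proved the identity $2D(\uu)=\sum_nT(n)$, conjectured by Brlek and Reutenauer \cite{BR}, for all words with language closed under reversal \cite{BPS2}. Larger groups of symmetries are treated in \cite{PS}.

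To bound the defect by these results, one has to control $T(n)$ at every large $n$. We ask what can be deduced when $T$ is known to vanish along a sequence $s_1<s_2<\cdots$ and nothing is known about its other values. Our main result, Theorem~\ref{main}, says that if the zeros of $T$ have relative gaps at most $\delta$, then
$$D(w)\le\kappa\,\delta^{1/5}|w|+O(1)\qquad\text{for all factors }w,$$
where $\kappa$ is an absolute constant. The case $\delta=0$ is the finiteness of the defect proved in \cite{BPS,BPS2}. It follows that $D(w)=o(|w|)$ whenever $s_{j+1}/s_j\to1$. For instance, it is enough that $T$ vanish at the squares, or at the integers $\lfloor e^{\sqrt j}\rfloor$.

Section 2 fixes the notation, and Section 3 relates $T$ to the positions at which the defect grows. The main result is proved in Section 4. In Section 5 we show that if $\uu$ is uniformly recurrent and the zeros of $T$ have bounded gaps, then almost every integer is a zero. Section 6 gives examples showing that these conditions on the gaps are exact. They lead to Theorem~\ref{tri}, which determines the sequences that force sublinear defect, those that force $T$ to vanish almost everywhere, and those that force finite defect.

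\section{Preliminaries}

All alphabets are finite. The empty word is $\epsilon$, the reversal of $v$ is $\overline v$, and $[v]=\{v,\overline v\}$. The set of factors of an infinite word $\uu$ is $\LL(\uu)$. The number of factors of length $n$ is $\CC(n)$, and $\PP(n)$ of them are palindromes. We have $T(0)=0$, and we put
$$Z=\{n\ge1\mid T(n)=0\}.$$
We write $T_\uu$ when the word has to be specified.

The word $\uu$ is {\em uniformly recurrent} if for each $n$ there is $R(n)$ such that every factor of length $R(n)$ contains all factors of length $n$. It is {\em linearly recurrent} if one can take $R(n)=O(n)$. A uniformly recurrent word with infinitely many palindromes has its language closed under reversal. This applies when $Z$ is infinite, since $\PP(n)+\PP(n+1)\ge2$ for $n\in Z$.

The {\em defect} $D(w)$ is $|w|+1$ minus the number of palindromic factors of $w$, including $\epsilon$, and $D(\uu)=\sup\{D(w)\mid w\in\LL(\uu)\}$. We say that $\uu$ has {\em sublinear defect} if the largest defect of a factor of length $n$ is $o(n)$.

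\begin{thm}[Theorem 4.1 of \cite{BPS}]\label{old}
For a uniformly recurrent word $\uu$, the defect $D(\uu)$ is finite if and only if $Z$ contains all large integers.
\end{thm}

We will use the theorem of Fine and Wilf \cite{FW}: a word of length at least $p+q$ with periods $p$ and $q$ has period $\gcd(p,q)$.

From now on, $\LL(\uu)$ is closed under reversal, so every factor extends on both sides. For a factor $z$, let $E(z)$ be the set of two-letter words $ab$ with $azb\in\LL(\uu)$. Let $e^-(z)$ and $e^+(z)$ count the letters extending $z$ to the left and to the right. The factor is {\em bispecial} if both numbers exceed one. Its {\em bilateral order} \cite{Ca} is ${\rm b}(z)=\#E(z)-e^-(z)-e^+(z)+1$. Put
$$\mu(z)=\begin{cases}{\rm b}(z)&\text{if }z\ne\overline z,\\ {\rm b}(z)+1-\#\{a\mid aa\in E(z)\}&\text{if }z=\overline z.\end{cases}$$
The sum of $\mu$ over the factors of length $n$ is $T(n+1)-T(n)$. Hence
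\begin{equation}\label{mu}
T(n)=\sum_{z\in\LL(\uu),\ |z|<n}\mu(z).
\end{equation}
Call $z$ {\em ordinary} if there is $ab\in E(z)$ such that each element of $E(z)$ begins with $a$ or ends with $b$. Factors that are not bispecial are ordinary. Two values of $\mu$ will be needed.
\begin{enumerate}
\item[(M1)] If $z$ is ordinary, then $\mu(z)=0$. Indeed, ${\rm b}(z)=0$. If $z$ is also a palindrome, then $E(z)$ is closed under reversal and has odd size, so the number of its elements $aa$, which is at most two, equals one.
\item[(M2)] If $z$ is a palindrome with exactly two right extensions $a,b$, then $\mu(z)=0$ when $ab\in E(z)$, and $\mu(z)=-2$ otherwise.
\end{enumerate}

\section{Lacunas and Rauzy graphs}

For $n\ge1$, let $G_n$ be the simple graph whose vertices are the classes $[v]$ of factors of lengths $n$ and $n+1$, and in which the class of a factor $e$ of length $n+1$ is joined to the classes of its prefix and suffix of length $n$. This is a subdivided form of the Rauzy graph modulo reversal used in \cite{BMP,BDGZ,BPS}; see also \cite{ACLSS,LS}.

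The two neighbors of $[e]$ coincide exactly when $e$ is a palindrome. Thus $G_n$ has $\CC(n+1)$ edges and $\frac12\bigl(\CC(n)+\PP(n)+\CC(n+1)+\PP(n+1)\bigr)$ vertices. It is connected, so its cyclomatic number is $T(n)/2$. In particular, $G_n$ is a tree if and only if $n\in Z$.

Fix a factor $w=w_1\cdots w_{|w|}$. An interval $[a,b]$ of positions is a {\em window}. It carries the word $w[a,b]=w_a\cdots w_b$, and its {\em center} is $(a+b)/2$. The factor $w$ traces the walk
$$[w[1,n]],\ [w[1,n+1]],\ [w[2,n+1]],\ [w[2,n+2]],\ \ldots$$
in $G_n$. A window $[a,b]$ is {\em new} if neither $w[a,b]$ nor its reversal occurs in $w[1,b-1]$, and {\em old} otherwise. A word is carried by at most one new window. Let $[a_i,i]$ be the shortest new window ending at $i$, and let $\ell_i=i-a_i+1$ be its length. Then $[a,i]$ is new if and only if $a\le a_i$.

As in \cite{LPS}, a position $i$ is a {\em lacuna} if no palindrome has its first occurrence ending at $i$. The next lemma refines the comparison of first occurrences of palindromes and of reversal classes that is used in \cite{BPS2,Ga}.

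\begin{lem}\label{lac}\leavevmode
\begin{enumerate}
\item A position $i$ is a lacuna if and only if $w[a_i,i]$ is not a palindrome. There are $D(w)$ lacunas.
\item We have $\ell_{i+1}\le\ell_i+2$, and $\ell_{i+1}\le\ell_i+1$ if $i+1$ is a lacuna.
\item At most $T(n)/2$ lacunas satisfy $\ell_i=n+1$. Equality holds if $w$ contains every factor of length $n+1$ or its reversal.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Proper suffixes of a palindromic window are old. So $[a_i,i]$ is the only possible new palindromic window ending at $i$.

(2) If $[a_i,i+1]$ is new, then $\ell_{i+1}\le\ell_i+1$. Otherwise, since $[a_i,i]$ is new, the earlier copy of $w[a_i,i+1]$ is reversed and ends at $i$. Then $w[a_i-1,i+1]$ is a palindrome. It has no earlier occurrence, because $w[a_i,i]$ has none. Hence $\ell_{i+1}=\ell_i+2$ and $i+1$ is not a lacuna.

(3) The case $n=0$ is clear. For $n\ge1$, follow the subgraph of $G_n$ covered by the walk as the letter $w_i$ is read, $i>n$. If $[i-n,i]$ is old, nothing is added. If it is new and palindromic, a pendant edge is added. Otherwise a path with two edges is added, and it closes a cycle exactly when $[i-n+1,i]$ is old. So the lacunas with $\ell_i=n+1$ are counted by the cyclomatic number of the covered subgraph.
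\end{proof}

By (2), the center of $[a_i,i]$ never moves to the left, and it moves to the right at each lacuna. By (2) and (3),
\begin{equation}\label{barrier}
\text{if $i,i+1,\ldots,i'$ are lacunas and $\ell_i\le\ell_{i'}$, then $[\ell_i-1,\ell_{i'}-1]\cap Z=\emptyset$.}
\end{equation}

\section{Palindromic complexity of words with sublinear defect}

This section is devoted to our main result.

\begin{thm}\label{main}
There is an absolute constant $\kappa$ with the following property. Let $\uu$ be an infinite word with language closed under reversal, let $N\in Z$, and let $\delta\ge0$. Suppose that $[n,(1+\delta)n]$ meets $Z$ for every integer $n\ge N$. Then every factor $w$ of $\uu$ satisfies
$$D(w)\le\frac12\sum_{n<N}T(n)+\kappa\,\delta^{1/5}|w|.$$
\end{thm}

The idea is as follows. A tree $G_k$ predicts, for almost every window of length $k$, either the letter before it or the letter after it. By \eqref{barrier}, a long stretch of lacunas contains many words that occurred earlier with different letters on both sides. A correct prediction at the later occurrence is therefore a wrong one at the earlier occurrence, and wrong predictions are rare.

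For $\delta=0$ the theorem follows from Lemma~\ref{lac}. Since $D(w)\le|w|$, we may assume that $\eta:=\delta^{1/5}$ satisfies $0<\eta\le1/100$. In the proof, all implied constants are absolute.

\subsection*{Scales, blocks, and arcs}
Put $K_0=N$, and let $K_{j+1}$ be the least element of $Z$ that is at least $\frac32K_j$. Then $K_{j+1}\le2K_j$. A lacuna $i$ has {\em scale} $j$ if $K_j\le\ell_i-1<K_{j+1}$. By Lemma~\ref{lac}, at most $\frac12\sum_{n<N}T(n)$ lacunas have no scale.

Fix $j$ and write $K=K_j$. The {\em blocks} are the intervals $(tK,(t+1)K]$ with $t$ an integer. A block is {\em active} if it contains a position $f$ such that $\ell_f>K/2$ and $\ell_e\le2K$ for some position $e\in[f,f+K]$. In particular, a block containing a lacuna of scale $j$ is active. Let $M_j$ be the number of active blocks.

\begin{lem}\label{active}
We have $\sum_jK_jM_j=O(|w|)$.
\end{lem}

\begin{proof}
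Consider the polygonal line through $(0,0)$ and the points $(i,\ell_i)$. Its total ascent is at most $2|w|$, so its length is at most $5|w|$. If $(tK,(t+1)K]$ is active, the line passes through a point of $[f,f+K]\times[K/2,2K]$. The piece of length $K/4$ ending at that point lies in the rectangle $[(t-1)K,(t+2)K]\times[K/4,3K]$. As the $K_j$ grow geometrically, any point of the plane belongs to $O(1)$ of these rectangles, taken over all $j$ and $t$.
\end{proof}

It remains to show that there are $O(\eta KM_j)$ lacunas of scale $j$. If $2\delta K<1$, all integers of $[K,2K]$ lie in $Z$ and there are no such lacunas. So assume $2\delta K\ge1$, and put
$$g=\lfloor2\delta K\rfloor+1,\qquad H=\lceil\eta K\rceil,\qquad h_1=\lceil\eta^2K\rceil,\qquad h_2=\lceil\eta^3K\rceil.$$
Then $g\le4\eta^5K\le h_2$, $g+h_2\le h_1$, and $3g\le H$. For every integer $n\in[K,2K]$, one of $n,\ldots,n+g-1$ lies in $Z$.

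An {\em arc} is a maximal interval of lacunas of scale $j$ within one block. By Lemma~\ref{lac} and \eqref{barrier}, positions $i<i'$ of one arc satisfy
\begin{equation}\label{arc}
a_i\le a_{i'},\qquad \ell_{i'}<\ell_i+g,\qquad a_{i'}-a_i>i'-i-g.
\end{equation}

We treat periodic and non-periodic palindromes separately, as is done in \cite{ABCD}. A word of length at least $K$ is {\em repetitive} if it has a period at most $K/4$. A {\em zone} is a maximal repetitive window. By the theorem of Fine and Wilf, distinct zones share fewer than $K/2$ positions, and every repetitive window lies in a unique zone, which has the same least period. Thus the first positions of distinct zones are more than $K/2$ apart, and so are their last positions.

An {\em axis} is the center of a palindromic window of length at least $K$ that is not repetitive. If two palindromic windows have centers at distance $d>0$, composing the two reflections shows that the shorter one has period $2d$. Thus distinct axes are more than $K/8$ apart. We call the axes and the first and last positions of zones {\em marks}. An interval of length $O(K)$ contains $O(1)$ marks.

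\begin{lem}\label{fewarcs}
A block contains $O(1)$ arcs.
\end{lem}

\begin{proof}
Since $K_j,K_{j+1}\in Z$, it follows from \eqref{barrier} that two arcs of a block are separated by a position that is not a lacuna. For each arc but the first, let $r$ be the last such position before it. Then $r+1$ is a lacuna, and $K\le\ell_r\le4K$ by \eqref{barrier} and Lemma~\ref{lac}(2). The windows $[a_r,r]$ are palindromic and have distinct centers. Hence $O(1)$ of them are not repetitive, and the others lie in $O(1)$ zones.

Let $r_1<r_2<\cdots$ be the positions $r$ whose windows lie in a given zone $[s,t]$ with least period $\pi$. As these windows are new, they start in $[s,s+\pi)$. A window $[a,b]$ of length at least $K$ in the zone is palindromic exactly when $a+b\equiv a_{r_1}+r_1\pmod\pi$. Since the centers increase, $r_m>r_1+(m-2)\pi$.

Suppose that $m\ge4$ and $i:=r_m+1\le t$. Choose $a\in[s,s+\pi)$ so that $w[a,i]$ is a palindrome. It is longer than $\ell_{r_1}+\pi$, so it contains $w[a_{r_1},r_1]$ as a factor. Since $i$ is a lacuna, $w[a,i]$ has an earlier occurrence. This occurrence is not in $[s,t]$, where it would be shifted by a multiple of $\pi$. So it lies in an earlier zone and ends before $s+K/2\le r_1$. This is impossible because $[a_{r_1},r_1]$ is new. Hence $m\ge4$ forces $r_m=t$, and each zone accounts for at most four arcs.
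\end{proof}

\subsection*{Predicting letters}
Choose $O(1/\eta)$ elements of $Z\cap[K,2K]$, called {\em levels}, so that $(m-H,m]$ contains a level for every integer $m\in[K,2K]$. Fix a level $k\le|w|$, and root the tree $G_k$ at $[w[1,k]]$.

Let $v$ be a factor of length $k$. If $v$ is repetitive, let $\lambda(v)$ be the letter that continues its least period to the left. Otherwise let $\lambda(v)$ be the letter $c$ such that $[cv]$ is the parent of $[v]$, and leave $\lambda(v)$ undefined if there is no such letter. Counting letters shows that $c$ is unique. An equality $[cv]=[vd]$ with letters $c,d$ forces $v$ to be a palindrome. So if $v$ is neither repetitive nor a palindrome, at most one of $\lambda(v)$ and $\lambda(\overline v)$ is defined.

For an index $1\le a\le|w|-k+1$, put $v_a=w[a,a+k-1]$. We call $a$
\begin{itemize}
\item {\em left regular} if $\lambda(v_a)$ is defined, $a>1$, and $w_{a-1}=\lambda(v_a)$;
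\item {\em right regular} if $\lambda(\overline{v_a})$ is defined, $a+k\le|w|$, and $w_{a+k}=\lambda(\overline{v_a})$;
\item a {\em fault} if $\lambda(v_a)$ is defined and $a$ is not left regular, or if $\lambda(\overline{v_a})$ is defined and $a$ is not right regular;
\item {\em critical} if $a=1$, or $a+k-1=|w|$, or some mark is within $1/2$ of the first position, the center, or the last position of $[a,a+k-1]$.
\end{itemize}

\begin{lem}\label{predict}
At each level $k$ the following statements hold.
\begin{enumerate}
\item If $a<a'$ and $[a,a']$ contains no critical index, then $a$ is right regular or $a'$ is left regular.
\item An interval of length $O(K)$ contains $O(1)$ faults. Its left regular indices form $O(1)$ intervals, and so do its right regular indices.
\item If $a$ is a fault, then $\ell_{a+k-1}>K/2$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $J$ be an interval without critical indices. If $v_a$ is repetitive for some $a\in J$, its zone extends beyond it on both sides. By induction this holds for all $a\in J$, so all indices of $J$ are regular on both sides.

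Otherwise none of the words $v_a$, $w_{a-1}v_a$, $v_aw_{a+k}$ with $a\in J$ is a palindrome, since its center would be an axis. The corresponding part of the walk in $G_k$ therefore never backtracks. Such a walk in a rooted tree first moves toward the root and then away from it. Now $a$ is left regular exactly when the walk enters $[v_a]$ from its parent, and right regular exactly when it leaves for the parent. Thus $J$ consists of right regular indices, then at most one other index, then left regular indices. Only that one index can be a fault. This proves (1). It also proves (2), since an interval of length $O(K)$ contains $O(1)$ critical indices.

For (3), if $v_a$ is repetitive or a palindrome, or if its window is old, then a suffix of this window longer than $K/2$ is old. In the remaining case the walk visits $[v_a]$ for the first time. Then either $[v_a]$ is the root, or it is entered from its parent. In neither case is $a$ a fault.
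\end{proof}

\subsection*{Corners}
A position $i$ is a {\em corner} if $i$ and $i+1$ lie in the same arc and $a_{i+1}>a_i$. Put $V_i=w[a_i+1,i]$, so that $K\le|V_i|<2K$. Let $k\le|V_i|$ be a level. At this level, the corner $i$ is
\begin{itemize}
\item {\em left stable} if the $h_1$ indices $a_i+2-h_1,\ldots,a_i+1$ are left regular, $i-h_2$ lies in the arc of $i$, and $a_i-a_{i-h_2}<h_1$;
\item {\em right stable} if the $h_1$ indices $i-k+1,\ldots,i-k+h_1$ are right regular and $i+h_1$ lies in the arc of $i$.
\end{itemize}
A corner is {\em stable} if it is left or right stable at some level.

\begin{prop}\label{stable}
There are $O(\eta^{-4}M_j)$ stable corners.
\end{prop}

\begin{proof}
Let $i$ be a corner, and put $V=V_i$, $c=w_{a_i}$, $d=w_{i+1}$. The windows $[a_i,i]$ and $[a_i+1,i+1]$, which carry $cV$ and $Vd$, are new. Let $[s,e]$ be the earliest window carrying $V$ or $\overline V$. Then $e<i$ and $\ell_e<2K$. If it carries $V$, it is neither preceded by $c$ nor followed by $d$. If it carries $\overline V$, it is not preceded by $d$. Nor is it followed by $c$, since then $e+1=i$ and $\overline Vc=cV$ would be a palindrome, although $i$ is a lacuna.

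Suppose that $i$ is left or right stable at level $k$. Then $\lambda$ predicts $c$ from the prefix of $V$ of length $k$, or $d$ from its suffix of length $k$, respectively. The same prediction fails at the corresponding end of $[s,e]$. So the index of that end, $s$ or $e-k+1$, is a fault, and we charge $i$ to it. The window of this fault ends at a position $f\in[e-K,e]$. By Lemma~\ref{predict}(3), $f$ lies in an active block. By Lemma~\ref{predict}(2), $O(M_j)$ faults are charged at each of the $O(1/\eta)$ levels.

It suffices to show that a fault at a given level is charged $O(K/h_2)=O(\eta^{-3})$ times. Sort the corners charged to it into four groups, according to their side of stability and to whether $[s,e]$ carries $V$ or $\overline V$. Let $i,i'$ be in the same group, and suppose that $t=|V_i|-|V_{i'}|$ satisfies $0\le t\le h_2$. We show that $i=i'$.

If the corners are left stable, then $V_{i'}$ is a prefix of $V_i$. The $h_1$ letters preceding $[a_i+1,i]$ are obtained from the prefix of $V_i$ of length $k$ by iterating $\lambda$. The same holds for $i'$, so both windows are preceded by the same word $x$ of length $h_1$. Thus $xV_{i'}$ is carried by $[a_{i'}+1-h_1,i']$ and by $[a_i+1-h_1,i-t]$. Both windows are new, the second because $a_i+1-h_1\le a_{i-h_2}\le a_{i-t}$. So $i'=i-t$ and $a_{i'}=a_i$. If $t>0$, this contradicts $a_{i'}<a_{i'+1}\le a_i$.

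If the corners are right stable, then $V_{i'}$ is a suffix of $V_i$, and the positions $i$ and $i'$ are followed by the same word $y$ of length $h_1$. Thus $V_{i'}y$ is carried by $[a_{i'}+1,i'+h_1]$ and by $[a_i+1+t,i+h_1]$. By \eqref{arc} we have $a_{i+h_1}>a_i+h_1-g\ge a_i+h_2$, and likewise for $i'$. So both windows are new, and $i=i'$.
\end{proof}

\begin{prop}\label{unstable}
The corners of an arc that are not stable can be covered by intervals of length at least $g$ whose total length is $O(\eta K)$.
\end{prop}

\begin{proof}
Call a corner $i$ {\em wild} if, at every level $k\le|V_i|$, the index $a_i+1$ is not left regular and the index $i-k+1$ is not right regular.

Let $i,i'$ be wild corners of the arc with $i'-i\ge2H$. Put $m=\min(|V_i|,|V_{i'}|)$, and take a level $k\in(m-H,m]$. By \eqref{arc}, $k>|V_{i'}|-g-H$, and hence
$$i-k+1<i'-|V_{i'}|+1=a_{i'}+1.$$
By Lemma~\ref{predict}(1) there is a critical index $a\in[i-k+1,a_{i'}+1]$. It satisfies $a\ge a_i+1>1$ and $a+k-1\le i'<|w|$. So a mark lies within $1/2$ of one of the intervals
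$$[a_i+1,\,a_{i'}+1],\qquad\Bigl[\frac{a_i+1+i}2,\,\frac{a_{i'}+1+i'}2\Bigr],\qquad[i,\,i'].$$
Apply this to consecutive members of a maximal family of wild corners at mutual distances at least $2H$. By \eqref{arc}, the intervals of each of the three kinds have disjoint interiors and length at least $H$. So a mark is used at most six times. All these marks are within $O(K)$ of the arc, so the family has $O(1)$ members. Hence the wild corners are covered by $O(1)$ intervals of length $4H$.

A corner $i$ that is neither wild nor stable falls under one of three cases.
\begin{enumerate}
\item It is within $h_1$ of an end of the arc. Two intervals of length $h_1$ cover these corners.
\item The position $i-h_2$ is in the arc and $a_i-a_{i-h_2}\ge h_1$. Along the arc $a_i$ is non-decreasing and grows by at most $2K$. So a family of such corners at mutual distances at least $h_2$ has at most $2K/h_1$ members. That many intervals of length $2h_2$ cover these corners.
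\item At some level $k$, either $a_i+1$ is among the first $h_1$ elements of a maximal interval of left regular indices, or $i-k+1$ is among the last $h_1$ elements of a maximal interval of right regular indices. By Lemma~\ref{predict}(2) and \eqref{arc}, these corners are covered by $O(1/\eta)$ intervals of length $h_1+g$.
\end{enumerate}
In each case the total length is $O(\eta K)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $i$ and $i+g$ lie in one arc, then by \eqref{arc} one of $i,\ldots,i+g-1$ is a corner. By Proposition~\ref{unstable}, an arc with $\sigma$ stable corners therefore has at most $g\sigma+O(\eta K)$ positions. By Lemma~\ref{fewarcs} there are $O(M_j)$ arcs. By Proposition~\ref{stable}, the number of lacunas of scale $j$ is
$$O(g\,\eta^{-4}M_j)+O(\eta KM_j)=O(\eta K_jM_j).$$
Summing over $j$ and using Lemma~\ref{active} gives $O(\eta|w|)$. Lemma~\ref{lac}(1) completes the proof.
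\end{proof}

\begin{coro}\label{sub}
Let $\uu$ be uniformly recurrent or have its language closed under reversal. If $T$ vanishes along an increasing sequence $(s_j)$ with $s_{j+1}/s_j\to1$, then $\uu$ has sublinear defect.
\end{coro}

\begin{proof}
In both cases the language is closed under reversal, and Theorem~\ref{main} applies for every $\delta>0$ with a suitable $N$.
\end{proof}

For linearly recurrent words we get a characterization parallel to Theorem~\ref{old}.

\begin{coro}\label{lr}
For a linearly recurrent word $\uu$, these conditions are equivalent:
\begin{enumerate}
\item $\uu$ has sublinear defect;
\item $T$ vanishes on a set of natural density one;
\item $T$ vanishes along an increasing sequence $(s_j)$ with $s_{j+1}/s_j\to1$.
\end{enumerate}
\end{coro}

\begin{proof}
Under (1) there are infinitely many palindromes, so the language is closed under reversal. If $w$ is a factor of length $R(n)=O(n)$, Lemma~\ref{lac} gives $\sum_{k<n}T(k)\le2D(w)=o(n)$. This proves (2). Clearly (2) implies (3), and (3) implies (1) by Corollary~\ref{sub}.
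\end{proof}

\section{Equality with bounded gaps}

When the zeros of $T$ have bounded gaps, the equality spreads to almost all other lengths. For example, if $T$ vanishes at all even integers, it vanishes at almost all odd ones. Recall that a set of integers has {\em upper Banach density zero} if the largest number of its elements in an interval of length $n$ is $o(n)$.

\begin{thm}\label{synd}
Let $\uu$ be uniformly recurrent, and suppose that for some $g$ any $g$ consecutive positive integers include an element of $Z$. Then $T$ is bounded, and $\{n\mid T(n)\ne0\}$ has upper Banach density zero.
\end{thm}

We keep these assumptions throughout the section. If $\uu$ is periodic, it has no long bispecial factors, so by \eqref{mu} $T$ is eventually constant and thus eventually zero. We therefore assume that $\uu$ is aperiodic. By uniform recurrence, the least period of a factor then tends to infinity with its length.

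\begin{lem}\label{four}
Let $xzy$, $xzy'$, $x'zy$, $x'zy'$ be factors, where $x,x',y,y'$ have length at least $g$. Suppose that $x,x'$ end with letters $a\ne a'$ and $y,y'$ begin with letters $b\ne b'$. Then $z$ is a palindrome and $\{a,a'\}=\{b,b'\}$.
\end{lem}

\begin{proof}
Let $x_i,x'_i$ be the suffixes of $x,x'$ of length $i$, and $y_i,y'_i$ the prefixes of $y,y'$ of length $i$. For $0\le j\le g$ consider the formal integer combination of factors
$$\xi_j=\sum_{i=1}^j(x_i-x'_i)\,z\,(y_{j+1-i}-y'_{j+1-i}).$$
Deleting the first letter of every word turns $\xi_j$ into $\xi_{j-1}$, and so does deleting the last letter. Choose $j\in[1,g]$ with $k=|z|+j\in Z$, and write $\zeta=\xi_j-\overline{\xi_j}=\sum_e\zeta_ee$. The two deletions agree on $\zeta$, and $\zeta_{\overline e}=-\zeta_e$.

Suppose $\zeta\ne0$. The classes $[e]$ with $\zeta_e\ne0$ are not palindromic, so they have degree two in the tree $G_k$. The forest formed by their edges thus has a leaf $[v]$ with $|v|=k$. Let $[e]$ be its neighbor, with representatives chosen so that $v$ is a prefix of $e$. After deleting last letters in $\zeta$, the coefficient of $v$ is $\zeta_e$. After deleting first letters, it is $-\zeta_e$ if $v=\overline v$ and $0$ otherwise. This is a contradiction.

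So $\xi_j$ is invariant under reversal, and by deleting letters so are $\xi_{j-1},\ldots,\xi_1$. Since $\xi_1=(a-a')z(b-b')$, the lemma follows.
\end{proof}

For a set $X$ of words of equal length, let $Y_X$ be the set of words $z$ such that $Xzy\subset\LL(\uu)$ for some $y$ of length $g$. It is closed under taking prefixes. A {\em ray} of $Y_X$ is an infinite word with all its prefixes in $Y_X$.

\begin{lem}\label{rays}
Suppose that three words of $X$ remain distinct after deletion of their first $g$ letters. Then $Y_X$ has finitely many rays, and every sufficiently long element of $Y_X$ is a prefix of a ray.
\end{lem}

\begin{proof}
It suffices to bound the length of a word $z$ with $zb,zb'\in Y_X$ for letters $b\ne b'$. Take two of the three words, and let $t$ be their longest common suffix. By Lemma~\ref{four}, $tz$ is a palindrome, and the letters preceding $t$ in the two words are $b$ and $b'$. The three pairs cannot all give the same $t$, as three distinct letters would then precede it. So $tz$ and $t'z$ are palindromes, where $t$ is a proper suffix of $t'$. Then $t'z$ has the period $|t'|-|t|$, which is bounded in terms of $X$. Hence $|z|$ is bounded.
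\end{proof}

\begin{proof}[Proof of Theorem~\ref{synd}]
For a long factor $z$, let $z^-$ be $z$ without its last $g$ letters, and let $z^*$ be $z^-$ without its first $g$ letters. If $z$ has three left extensions of length $h$, they can be prolonged to three left extensions of length $h+g$. By Lemma~\ref{rays}, $z^-$ is then a prefix of one of finitely many infinite words, which depend only on $\uu$ and $h$.

We claim that there is a finite set $\mathcal R$ of infinite words such that, for every long factor $z$ with $\mu(z)>0$, both $z^*$ and $\overline{z^*}$ are prefixes of members of $\mathcal R$. By the previous paragraph this holds if $z$ has three extensions of length $g$ on each side.

Otherwise, after replacing $z$ by $\overline z$ if necessary, the bispecial factor $z$ has exactly two right extensions $y,y'$ of length $g$. They begin with distinct letters $b,b'$. By (M2), $z$ is not a palindrome. So ${\rm b}(z)>0$, and there are letters $a\ne a'$ such that $azy$, $azy'$, $a'zy$, $a'zy'$ are factors. If $z$ had only two left extensions of length $g$, this would contradict Lemma~\ref{four}. Hence Lemma~\ref{rays} applies to the set $X$ of all left extensions of $z$ of length $2g$. There are finitely many possible sets $X$, and $z^-$ is a prefix of a ray of $Y_X$.

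Choose $x,x'\in X$ ending with $a,a'$ such that $xzy'$ and $x'zy'$ are factors. Lemma~\ref{four} shows that $Xzy\not\subset\LL(\uu)$. In the same way $Xzy'\not\subset\LL(\uu)$. So $z\notin Y_X$, and the ray does not have $z$ as a prefix. Thus $z^-$ has three right extensions of length $g+1$: one along the ray, and those leading to $zb$ and $zb'$. Applying the first paragraph to $\overline{z^-}$ proves the claim.

By the claim, the number of factors of each length with $\mu>0$ is bounded. If two such factors $z_1,z_2$ with $|z_1|<|z_2|$ give the same ordered pair of members of $\mathcal R$, then $z_1^*$ is a prefix and a suffix of $z_2^*$. So $|z_2|-|z_1|$ is a period of $z_2^*$, and it tends to infinity with $|z_2|$. Hence $B=\{|z|\mid\mu(z)>0\}$ is a finite union of sets that are finite or have gaps tending to infinity.

For $n>g$, choose $k\in Z\cap(n-g,n]$. By \eqref{mu}, $T(n)=\sum_{k\le|z|<n}\mu(z)$. Since $\mu$ is bounded in terms of the alphabet, $T$ is bounded. Moreover, $T(n)>0$ only if $n$ is within $g$ of $B$.
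\end{proof}

\section{Examples from morphisms of class $P_{ret}$}

We now show that the conditions on the gaps in Theorem~\ref{old}, Corollary~\ref{sub}, and Theorem~\ref{synd} are all exact.

\begin{thm}\label{tri}
Let $S=\{s_1<s_2<\cdots\}$ be an infinite set of positive integers. Let $\mathcal U(S)$ be the class of uniformly recurrent words satisfying
$$\PP(n)+\PP(n+1)=\CC(n+1)-\CC(n)+2\qquad\text{for all large }n\in S.$$
\begin{enumerate}
\item All words of $\mathcal U(S)$ have sublinear defect if and only if $s_{j+1}/s_j\to1$.
\item All words of $\mathcal U(S)$ satisfy the equality outside a set of upper Banach density zero if and only if $s_{j+1}-s_j$ is bounded.
\item All words of $\mathcal U(S)$ have finite defect if and only if $s_{j+1}-s_j=1$ for all large $j$.
\end{enumerate}
\end{thm}

Call a palindrome $q$ a {\em separator} if it contains all letters of the alphabet and occurs exactly twice in $qxq$ for every letter $x$. The morphism $\varphi:x\mapsto qx$ then belongs to the class $P_{ret}$ introduced in \cite{BPS}. Put $\Phi(z)=\varphi(z)q$. This word is a palindrome exactly when $z$ is.

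\begin{lem}\label{transfer}
Let $\vv$ contain all letters and have its language closed under reversal. The bispecial factors of $\varphi(\vv)$ containing $q$ are the words $\Phi(z)$ with $z$ bispecial in $\vv$, and $E(\Phi(z))=E(z)$. If $z$ does not contain $q$ and $a,b$ are letters, then $azb$ is a factor of $\varphi(\vv)$ exactly when it occurs in some $qxq$.
\end{lem}

\begin{proof}
The only occurrences of $q$ in $\varphi(\vv)=qv_0qv_1q\cdots$ are the displayed ones. So a factor containing $q$ has a unique position modulo $|q|+1$. A factor with such a unique position can be bispecial only if it begins and ends with a displayed $q$. This gives the first assertion. For the second, if $z$ does not contain $q$, then $azb$ cannot reach beyond two consecutive copies of $q$.
\end{proof}

Given separators $q_1,q_2,\ldots$, put $p_0=\epsilon$ and $p_j=\Phi_1\cdots\Phi_j(\epsilon)$. Then
$$\Phi_1\cdots\Phi_j(x_1\cdots x_r)=p_jx_1p_j\cdots x_rp_j,$$
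and each palindrome $p_j$ is a prefix of the next. We say that their limit is {\em generated} by $q_1,q_2,\ldots$. It is uniformly recurrent, its language is closed under reversal, and it is the image under $\varphi_1$ of the word generated by $q_2,q_3,\ldots$.

\begin{prop}\label{binary}
If $s_{j+1}-s_j$ is unbounded, there is a binary uniformly recurrent word for which $T$ vanishes on $S$ and is positive on arbitrarily long intervals. If $\limsup s_{j+1}/s_j>1$, the word can be chosen so that its defect is not sublinear.
\end{prop}

\begin{proof}
For $r,m\ge2$ put
$$A_r=10^r1,\qquad B_m=11\,0^m\,11\,0^{m+1}\,1\,0^m\,1\,0^{m+1}\,11\,0^m\,11.$$
Both are separators, as one sees by locating $0^r$ and $010^m10$, respectively. We first find the lacunas of $W=q0q1q$ by listing the nonempty palindromes in order of first occurrence.

For $q=A_r$ they are $1$, $0,\ldots,0^r$, $q$, $010$, the central factors of $q0q$ from $101$ on, $11$, and the central factors of $q1q$ from $111$ on. There is no lacuna.

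For $q=B_m$ the list begins with
$$1,\ 11,\ 0^i,\ 10^m1,\ 110^m11,\ 0^i110^i,\ 0^{m+1},\ 10^{m+1}1,\ 0^i10^i,$$
where $i$ runs from $1$ to $m$ in each entry. The next position is a lacuna, and its shortest new window carries $010^m1$, of length $m+3$. The list continues with the central factors of $q$ from $010^m10$ on, $0110^m110$, the central factors of $q0q$ from $101$ on, $1^3$, $1^4$, and the central factors of $q1q$ from $1^5$ on. So there is no other lacuna.

Put $L=|q|+1$. Since $|\Phi(z)|=L(|z|+1)-1$, Lemma~\ref{transfer} and \eqref{mu} give
$$T_{\varphi(\vv)}(n)=T_\vv(\lfloor n/L\rfloor)+t_q(n),$$
where $t_q$ collects the factors not containing $q$. It does not depend on $\vv$ and is constant for $n\ge2L-2$. To compute it, take $\vv=(01)^\omega$, for which $T_\vv=0$. Up to reversal, $W$ contains all factors of $\varphi(\vv)$ of length at most $2L$. By Lemma~\ref{lac}(3), $t_{A_r}$ vanishes, while $t_{B_m}$ equals $2$ at $m+2$ and vanishes elsewhere.

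Let $\uu$ be generated by $A_{r_1},B_{m_1},A_{r_2},B_{m_2},\ldots$. Let $\Lambda_j$ be the product of the numbers $|q|+1$ over the separators preceding $B_{m_j}$. Then $T_\uu$ equals $2$ on the disjoint intervals
$$I_j=[(m_j+2)\Lambda_j,\ (m_j+3)\Lambda_j)$$
and vanishes elsewhere. If the gaps of $S$ are unbounded, take $r_j=2$ and choose the $m_j$ successively so that $I_j$ misses $S$.

Now suppose that $s_{i+1}\ge(1+\delta)s_i$ for infinitely many $i$, where $\delta>0$. Fix $m\ge2$ with $1/(m+2)<\delta$, and take all $m_j=m$. The number $\Lambda_j$ is $r_j+3$ times a number fixed by the earlier choices. So we can choose $r_j$ such that $I_j$ lies strictly between $s_i$ and $s_{i+1}$ for some large $i$ of this kind.

Put $\Psi=\Phi_1\cdots\Phi_{2j-1}$ and $w=\Psi(B_m0B_m1B_m)$. This is a factor of $\uu$ of length less than $3(5m+13)\Lambda_j$. Every factor of $\uu$ of length $(m+3)\Lambda_j$ occurs in some $\Psi(z)$, where $z$ is a factor of $B_m0B_m$ or $B_m1B_m$, and hence it occurs in $w$. By Lemma~\ref{lac},
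\begin{equation}\label{lower}
D(w)\ge\Lambda_j\ge\frac{|w|}{15m+39}.
\end{equation}
Thus the defect of $\uu$ is not sublinear.
\end{proof}

The next construction is a version with parameters of Example 5.6 in \cite{BPS}, where a rich word is mapped onto a word of infinite defect.

\begin{prop}\label{isolated}
For every infinite set $F$ of positive integers there is a uniformly recurrent word over four letters such that $T(n)=2$ for $n=2$ and for infinitely many $n\in F$, while $T(n)=0$ for all other $n$.
\end{prop}

\begin{proof}
Let $\vv$ be generated by separators over $\{0,1,2\}$, each of which is
$$q=01^s02^t01^s0\qquad(s,t\ge2),$$
possibly with $1$ and $2$ exchanged. Consider the bispecial factors not containing $q$ in an image under $x\mapsto qx$. Each of the words $000$, $001$, $100$, $010$, $020$, $022$, $220$, $1101$, $1011$ has a unique position modulo $|q|+1$, so none of them occurs in such a factor. This leaves powers of $1$, powers of $2$, the words $00$ and $101$, and factors of $201^s02$. The bispecial ones among them are of four types:
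\begin{enumerate}
\item[(i)] the ordinary factors $01$, $10$, $01^s0$, $01^s02$, $201^s0$;
\item[(ii)] the palindromes $1^i$ $(0<i<s)$, $2^i$ $(0<i<t)$, $00$, $101$, $201^s02$, for each of which $\{0x,x0\}\subset E\subset\{0,x\}^2$ with $x=1$ or $x=2$;
\item[(iii)] the palindrome $0$, with $E=\{00,01,10,11,12,21\}$;
\item[(iv)] the palindrome $\epsilon$, with $E=\{00,01,10,02,20,11,22\}$.
\end{enumerate}
By Lemma~\ref{transfer}, every bispecial factor of $\vv$ inherits its extensions and its palindromicity from one of these, up to exchanging $1$ and $2$. Those of type (iv) are $p_0,p_1,\ldots$.

Let $\uu=\tau(\vv)$, where
$$\tau:\quad0\mapsto0,\qquad1\mapsto313,\qquad2\mapsto3223.$$
This word is uniformly recurrent, and its language is closed under reversal. Its factors $\epsilon$, $2$, $3$, $33$ have $\mu=0$, $0$, $2$, $-2$, respectively. Every other bispecial factor can be written uniquely as $\tau(z)$, $3\tau(z)$, $\tau(z)3$, or $3\tau(z)3$, where $z\ne\epsilon$ is bispecial in $\vv$. Its extensions are obtained from $E(z)$ as follows. On a side without an added $3$, replace both $1$ and $2$ by $3$. On a side with an added $3$, discard the pairs having $0$ there. The words $3\tau(z)$ and $\tau(z)3$ are not palindromes, and the other two are palindromes exactly when $z$ is.

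Type (i) gives only ordinary factors. For types (ii) and (iii), we have $\mu(\tau(z))=0$ by (M2), and the other three factors are ordinary. For type (iv), again $\mu(\tau(z))=0$, but
$$E(3\tau(z))=\{10,13,20,23\},\qquad E(3\tau(z)3)=\{11,22\}.$$
So $\mu(3\tau(z))=\mu(\tau(z)3)=1$ and $\mu(3\tau(z)3)=-2$. By \eqref{mu}, $T_\uu$ equals $2$ at the integers $n_j=|\tau(p_j)|+2$, $j\ge0$, and vanishes elsewhere.

We have $n_0=2$. If $q_{j+1}$ has parameters $s,t$, then
$$n_{j+1}=5n_j-4+2s(n_j+1)+t(n_j+2).$$
Exchanging $1$ and $2$ in $q_{j+1}$ exchanges $n_j+1$ and $n_j+2$ in this formula. Choose the version in which the coefficient of $t$ is odd. The coefficients of $s$ and $t$ are then coprime, so $n_{j+1}$ can be made equal to any sufficiently large integer. We choose it in $F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tri}]
The three conditions are sufficient by Corollary~\ref{sub}, Theorem~\ref{synd}, and Theorem~\ref{old}. The first two are necessary by Proposition~\ref{binary}. If the complement $F$ of $S$ is infinite, the word of Proposition~\ref{isolated} lies in $\mathcal U(S)$, and it has infinite defect by Theorem~\ref{old}.
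\end{proof}

\section{Comments}

The threshold $s_{j+1}/s_j\to1$ is exact, but we have not determined the best dependence on $\delta$ in Theorem~\ref{main}. The words of Proposition~\ref{binary} with all $m_j=m$ satisfy its hypothesis with $\delta=1/(m+2)$. By \eqref{lower} they have arbitrarily long factors with $D(w)\ge\delta|w|/18$. So the best exponent of $\delta$ lies between $1/5$ and $1$.

\begin{description}
\item[Question 1] Can $\delta^{1/5}$ be replaced by $\delta$ in Theorem~\ref{main}?
\item[Question 2] For which uniformly recurrent words, beyond the linearly recurrent ones of Corollary~\ref{lr}, does sublinear defect force $T$ to vanish along a sequence with $s_{j+1}/s_j\to1$?
\end{description}

\end{document}
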